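\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\T{\mathbb T}
\def\M{\mathcal M}\def\eps{\varepsilon}
\def\bz{\mathbf z}\def\bw{\mathbf w}\def\bj{\mathbf j}
\def\br{\mathbf r}\def\bs{\mathbf s}\def\bv{\mathbf v}\def\bo{\mathbf 0}

\begin{document}
\title[A short proof of Smyth's closure theorem]{A short proof of Smyth's closure theorem\\ for Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smyth proved that the Mahler measures of the polynomials obtained from a fixed Laurent polynomial by monomial substitutions form a closed set, in which the one-variable measures are dense. His proof depends on Lawton's limit theorem. I give a short proof from first principles, which yields Lawton's theorem along the way. The one estimate needed, for the measure of the set where a polynomial $P$ is small, comes from comparing $P$ with a random translate of itself.

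I also deduce Smyth's three accompanying theorems. In particular, for integer polynomials, $0$ is shown to be isolated without classifying the polynomials of measure $0$.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Let $\T^k$ be the group of $k$-tuples $\bz=(z_1,\dots,z_k)$ of complex numbers of modulus $1$, and $\mu$ its Haar probability measure. The (logarithmic) Mahler measure \cite{Ma} of a nonzero Laurent polynomial $F(\bz)=\sum_{\bj}c(\bj)\bz^{\bj}$ in $k\ge1$ variables is
\[
m(F)=\int_{\T^k}\log|F|\,d\mu .
\]
Here the $\bj\in\Z^k$ are column vectors, and $\bz^{\bj}=z_1^{j_1}\cdots z_k^{j_k}$. Boyd \cite{BoSpec} conjectured that the measures of all integer polynomials, with $k$ unrestricted, form a closed set. This would settle Lehmer's problem \cite{Le}. As a step towards the conjecture, Smyth \cite{Sm} studied the following sets.

For $\ell\ge0$ and $A\in\Z^{\ell\times k}$, let $\bz^A$ be the $k$-tuple of monomials in $z_1,\dots,z_\ell$ whose exponents are the columns of $A$, and put
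\[
F_A(\bz)=F(\bz^A)=\sum_{\bj}c(\bj)\bz^{A\bj}.
\]
(If $\ell=0$, then $\T^\ell$ is a point and $F_A$ is the constant $F(1,\dots,1)$.) Let $\M(F)$ be the set of all $m(F_A)$ with $F_A\ne0$, and let $\M_1(F)$ be the subset obtained when $A$ is a single row $\br$. Smyth's main result is this.

\begin{theorem}[Smyth]\label{T-1}
For every nonzero Laurent polynomial $F$ with complex coefficients, $\M(F)$ is closed in $\R$, and equals the closure of $\M_1(F)$.
\end{theorem}

The proof in \cite{Sm} is a three-case induction on $k$, with the analysis supplied by Lawton's theorem \cite{La}. That theorem says that $m(F_{\br})\to m(F)$ as the length of the shortest nonzero integer vector orthogonal to $\br$ tends to infinity. Its difficult part is a bound, independent of the degree, for the measure of the set where a one-variable polynomial with $N$ terms is small. Lawton obtains this by differentiating to remove a term, and so has to compensate at each step for a factor of the degree.

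Later treatments keep an ingredient of this kind. Dobrowolski \cite{Do} and Dimitrov and Habegger \cite[Appendix A]{DH} refine the bound and extend it to several variables. A one-variable bound also follows from the Tur\'an--Nazarov inequality \cite{Na}, recently reproved by Friedland \cite{Fr}. Brunault, Guilloux, Mehrabdollahei and Pengo \cite{BGMP} extend Lawton's theorem from rows to matrices, using an estimate from \cite{DH}. Aitken, Ayers and Smith \cite{AAS} derive the same extension from Lawton's theorem itself.

The proof given here uses none of these results. I replace the derivative by the difference $P(\bw\bz)-P(\bz)$, with $\bw$ chosen at random. This too removes a term, and the points $\bz$ and $\bw\bz$ are independent. The required bound (Lemma \ref{L-small}) then takes a few lines, in which the degree, the zeros and the number of variables of $P$ play no part. A diagonal argument replaces the induction on $k$. Beyond Fubini's theorem, the only analytic fact assumed is that continuous functions on $\T^k$ are uniform limits of Laurent polynomials.

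The other three theorems of \cite{Sm} follow with little extra work.

\begin{theorem}[Smyth]\label{T-2}
If $F$ has integer coefficients and $0\in\M(F)$, then $0$ is isolated in $\M(F)$.
\end{theorem}

The original proof appeals to the classification \cite{Bo,SmK} of the integer polynomials of measure $0$. An averaging argument (Lemma \ref{L-zero}) turns out to be enough.

\begin{theorem}[Smyth]\label{T-3}
For $B\ge1$, let $\M_B$ be the set of measures of the nonzero integer polynomials, in any number of variables, whose coefficients have moduli summing to at most $B$. Then $\M_B$ is closed, and has $0$ as an isolated point.
\end{theorem}

An integer matrix is in {\it Saturated Hermite Normal Form} if it is in Hermite normal form and its rows generate the group of all integer vectors in their real span.

\begin{theorem}[Smyth]\label{T-4}
Every element of $\M(F)$ is $m(F_H)$ for some $H\in\Z^{\ell\times k}$ of rank $\ell\le k$ in Saturated Hermite Normal Form.
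\end{theorem}

Several of the ideas used below are borrowed. Squaring and then differencing is the classical device of Weyl and van der Corput, though I have not seen it applied to Lawton's bound. Once such a bound is known, the passage to the limit in Proposition \ref{P-cont} follows the pattern of \cite[Lemma 1]{Bo}, \cite{La} and \cite[Section 3]{BGMP}. The vectors $(1,n,\dots,n^{\ell-1})$ are Boyd's \cite{Bo}, and serve the same purpose here as in \cite{Sm}. Viewing such limit theorems as continuity on a compact space of groups is also not new: see Deninger \cite{De} and Lind and Schmidt \cite{LS}.

\section{Preliminaries}\label{S-prelim}

Theorem \ref{T-1} needs just the two results of this section. The {\it terms} of a polynomial are always its nonzero terms, after like monomials have been collected.

\begin{lemma}\label{L-small}
Let $P$ be a Laurent polynomial, in any number of variables, having at most $N$ terms and some coefficient of modulus at least $h>0$. Put $\delta=4^{-N}$. Then
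\[
\mu\{|P|<ht\}\le 2t^{\delta}\qquad(0<t\le1).
\]
\end{lemma}

\begin{proof}
We use induction on $N$. If $P$ has only one term, the set $E=\{|P|<ht\}$ is empty. Otherwise choose a term with coefficient $c$ of modulus at least $h$, and divide $P$ by the monomial of a different term. This does not change $|P|$ on the torus. So we can assume that $P$ has a constant term, and a term $c\bz^{\bj}$ with $\bj\ne\bo$. For each $\bw$ in the torus, the polynomial
\[
Q_{\bw}(\bz)=P(\bw\bz)-P(\bz)
\]
then has at most $N-1$ terms, and its coefficient of $\bz^{\bj}$ is $c(\bw^{\bj}-1)$.

Put $s=\sqrt t$. By Fubini's theorem, the translation invariance of $\mu$ and the triangle inequality,
\[
\mu(E)^2=\int\mu\{\bz:\bz\in E,\ \bw\bz\in E\}\,d\mu(\bw)\le\int\mu\{|Q_{\bw}|<2hs^2\}\,d\mu(\bw).
\]
If $|\bw^{\bj}-1|\ge2s$, the last integrand is at most $2s^{4\delta}$, by the induction hypothesis with $2hs$ and $s$ in place of $h$ and $t$. Since $\bw^{\bj}$ is uniformly distributed on the circle, the remaining $\bw$ form a set of measure $\frac2\pi\arcsin s\le s$. Hence
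\[
\mu(E)^2\le 2s^{4\delta}+s\le4s^{4\delta}=(2t^{\delta})^2.\qedhere
\]
\end{proof}

For $x\ge0$ and $0<\eps\le1$, the difference $\log\max(x,h\eps)-\log x$ is the integral of $dt/t$ over those $t\in(0,\eps)$ with $x<ht$. So, for $P$ as in the lemma,
\begin{equation}\label{E-trunc}
0\le\int\log\max(|P|,h\eps)\,d\mu-m(P)=\int_0^{\eps}\mu\{|P|<ht\}\,\frac{dt}{t}\le\frac{2\eps^{\delta}}{\delta}.
\end{equation}
In particular, $m(P)$ is finite.

Now let $A,A_1,A_2,\dots$ be integer matrices with $k$ columns and any numbers of rows. Their kernels are taken in $\Q^k$. We write $\ker A_n\to\ker A$ if, for each fixed $\bv\in\Q^k$,
\[
A_n\bv=\bo\iff A\bv=\bo\qquad\text{for all sufficiently large }n.
\]

\begin{proposition}\label{P-cont}
Suppose that $\ker A_n\to\ker A$. Then, for large $n$, the polynomials $F_{A_n}$ and $F_A$ have the same multiset of nonzero coefficients. If $F_A\ne0$, then $m(F_{A_n})\to m(F_A)$.
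\end{proposition}

\begin{proof}
Two monomials $\bz^{\bj}$ and $\bz^{\bj'}$ of $F$ merge in $F_A$ exactly when $A(\bj-\bj')=\bo$. There are finitely many such pairs to consider, so for large $n$ the same ones merge in $F_{A_n}$ as in $F_A$. This gives the first claim.

Next, every continuous function $f$ on $\T^k$ satisfies
\begin{equation}\label{E-weak}
\int f(\bz^{A_n})\,d\mu(\bz)\longrightarrow\int f(\bz^{A})\,d\mu(\bz).
\end{equation}
Indeed, $\int\bz^{A\bj}\,d\mu$ is $1$ if $A\bj=\bo$ and $0$ otherwise, and likewise for $A_n$. So \eqref{E-weak} holds for monomials, and then for all $f$ by linearity and uniform approximation.

Let $N$ be the number of terms of $F$, and $h$ the modulus of a nonzero coefficient of $F_A$. By the first claim, \eqref{E-trunc} applies with this $N$ and $h$ both to $F_A$ and, for large $n$, to $F_{A_n}$. Taking $f=\log\max(|F|,h\eps)$ in \eqref{E-weak}, we get
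\[
\limsup_{n\to\infty}|m(F_{A_n})-m(F_A)|\le2\eps^{\delta}/\delta .
\]
Now let $\eps\to0$.
\end{proof}

When $A$ is the identity matrix, this is Lawton's theorem together with its extension \cite[Theorem 3.1]{BGMP}.

\section{Proof of Theorem \ref{T-1}}\label{S-proof1}

\begin{proof}
Suppose that $F_{A_n}\ne0$ and $m(F_{A_n})\to x$. As $\Q^k$ is countable, a diagonal argument gives a subsequence along which each $\bv\in\Q^k$ either lies in $\ker A_n$ for all large $n$, or lies outside it for all large $n$. The vectors of the first kind form a subspace of $\Q^k$, which is the kernel of some $A\in\Z^{k\times k}$. Thus $\ker A_n\to\ker A$ along the subsequence. By Proposition \ref{P-cont}, $F_A\ne0$ and $x=m(F_A)$. So $\M(F)$ is closed.

Now take any $A\in\Z^{\ell\times k}$ with $F_A\ne0$, and put
\[
\br_n=(1,n,\dots,n^{\ell-1})A,
\]
this being the zero row if $\ell=0$. For $\bv\in\Q^k$, the number $\br_n\bv$ is a polynomial in $n$ whose coefficients are the entries of $A\bv$. It vanishes for all $n$ if $A\bv=\bo$, and for only finitely many $n$ otherwise. Hence $\ker\br_n\to\ker A$, and $m(F_{\br_n})\to m(F_A)$ by Proposition \ref{P-cont}. So the subset $\M_1(F)$ is dense in $\M(F)$.
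\end{proof}

\section{Proof of Theorem \ref{T-2}}\label{S-proof2}

Here we also use Jensen's formula: if $g(z)=az^e\prod_i(z-\alpha_i)$, with $a\ne0$ and $e\in\Z$, then $m(g)=\log|a|+\sum_i\log\max(1,|\alpha_i|)$. The next lemma examines a case of equality in the familiar lower bound for $m(G)$ in terms of an extreme coefficient; compare \cite{SmK}.

\begin{lemma}\label{L-zero}
Let $G$ be an integer Laurent polynomial in $k$ variables with $m(G)=0$. If $\bs\in\Z^k$ is a row for which $G_{\bs}$ has as many terms as $G$, then $m(G_{\bs})=0$.
\end{lemma}

\begin{proof}
For $\bw\in\T^k$ put $g_{\bw}(z)=G(w_1z^{s_1},\dots,w_kz^{s_k})$. No two terms of $G$ merge in $g_{\bw}$. So the exponents of $g_{\bw}$ do not depend on $\bw$, and its leading coefficient is a nonzero integer times a monomial in $\bw$. By Jensen's formula and the continuity of roots, $m(g_{\bw})$ is a nonnegative continuous function of $\bw$. By Fubini's theorem and translation invariance, its integral over $\T^k$ is $m(G)=0$. It therefore vanishes everywhere, and we take $\bw=(1,\dots,1)$.
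\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2}]
If $0$ is not isolated, Theorem \ref{T-1} gives rows $\br_n$ such that the $m(F_{\br_n})$ are nonzero and tend to $0$. As in Section \ref{S-proof1}, we can assume that $\ker\br_n\to\ker A$ for some $A\in\Z^{k\times k}$. By Proposition \ref{P-cont}, $G=F_A$ is nonzero and $m(G)=0$.

Fix $n$ so large that $F_{\br_n}$ has as many terms as $G$, and $\br_n$ annihilates a basis of $\ker A$. Then $\br_n$ is a rational combination of the rows of $A$, say $d\br_n=\bs A$ with $d$ a positive integer and $\bs\in\Z^k$. The polynomial $G_{\bs}(z)=F_{\br_n}(z^d)$ has the same measure and the same number of terms as $F_{\br_n}$. Lemma \ref{L-zero} now gives $m(F_{\br_n})=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T-3}}\label{S-proof3}

\begin{proof}
As in \cite{Sm}, we reduce to linear forms. Put $b=\lfloor B\rfloor$. The polynomials in question are the nonzero sums of at most $b$ signed monomials, with repetition allowed. So $\M_B$ is the union of the finitely many sets $\M(c_1z_1+\dots+c_bz_b)$, where the $c_i\in\{0,1,-1\}$ are not all $0$. By Theorems \ref{T-1} and \ref{T-2}, each of these sets is closed and does not have $0$ as a limit point. The same is then true of their union, which contains $m(1)=0$.
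\end{proof}

\section{Proof of Theorem \ref{T-4}}\label{S-proof4}

\begin{proof}
Given $A$ with $F_A\ne0$, consider the lattice of all integer vectors in the real row space of $A$. Let the rows of $H$ be its basis in Hermite normal form ($H$ is empty if $A=0$). Then $H$ is of the required kind, and $\ker H=\ker A$. Proposition \ref{P-cont}, applied to the constant sequence $A_n=H$, gives $F_H\ne0$ and $m(F_H)=m(F_A)$.
\end{proof}

\section{A question}\label{S-Q}

Any positive exponent depending only on $N$ would serve in Lemma \ref{L-small}, and $4^{-N}$ is far from the best one. Lawton's bound has the exponent $1/(N-1)$, which the example $(1+z)^{N-1}$ shows to be optimal. The difference matters for rates of convergence such as those in \cite{DH,BGMP}. Can an equally simple differencing argument give an exponent of order $1/N$?

\end{document}
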